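\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
\textbf{EXACT THRESHOLD OF MODULATIONAL INSTABILITY FOR THE ANTIPHASE
BOSE--EINSTEIN CONDENSATE IN AN OPTICAL SUPERLATTICE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\textbf{ABSTRACT}
\end{center}

The linear stability problem for the antiphase state of a condensate in an
optical superlattice is solved for arbitrary site populations, detuning, signs
of the interactions and lattice dimension. An exact expression for the
instability increment is derived, and a necessary and sufficient condition for
stability in the whole Brillouin zone is obtained. For interactions of equal
sign the threshold value of an explicit parameter is proved to lie between
$0.8$ and $1.1$. At exact resonance, any fixed relative imbalance of the
sublattices then makes the state stable above a critical density.

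\section{Introduction}

A Bose--Einstein condensate in a deep optical lattice is described by the
discrete nonlinear Schr\"odinger equation. Extended waves of this equation can
be destroyed by exponential growth of a weak modulation \cite{KP,Smerzi}. For a
wave with one frequency the increment of this modulational instability follows
from a time-independent eigenvalue problem. Standing waves \cite{Morgante} and
breathers of lattices with two sorts of sites \cite{GJ} were studied in this
way.

Sorokina and Maimistov \cite{SM} considered a superlattice with Raman-induced
hopping and found a state in which successive sites of each sublattice have
opposite phases. The site populations are constant, but in general the two
sublattices oscillate at different frequencies. The increment was obtained in
\cite{SM} for zero detuning and equal nonlinear frequency shifts, where the two
frequencies coincide. In that case an unstable band is always present, and at
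high density it fills the Brillouin zone.

When the frequencies differ, the linearized equations have periodic
coefficients. For the ordinary lattice this problem was later treated
numerically. Nigro, Capuzzi and Jezek \cite{NCJ} computed the monodromy matrix
of a four-well ring, and found growth of fluctuations at low imbalance and
regular motion at higher imbalance. Hummel, Richter and Schlagheck \cite{HRS}
computed the stability exponents of the same state, called there the staggered
dimer, in their study of quantum scars on short rings. We know of no analytic
stability criterion for the two-frequency state, even in the ordinary lattice.

In this paper such a criterion is derived for the superlattice of any
dimension. We use Hill's determinant argument \cite{WW} to obtain the exact
increment (\ref{G}), and then prove a monotonicity property which reduces
stability in the whole zone to one scalar equation. The main result is the
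classification (i)--(iv) at the end of Section 5. All results are analytic.

\section{Model and basic equations}

We take the model of \cite{SM} on the $d$-dimensional cubic lattice with unit
spacing. A site $\mathbf n$ is of type $a$ or $b$ according to whether
$n_1+\dots+n_d$ is even or odd. The amplitudes obey
\begin{equation}
i\frac{\partial a_{\mathbf n}}{\partial\tau}
=-\sum_{\mathbf n'\sim\mathbf n}b_{\mathbf n'}
+\beta_a|a_{\mathbf n}|^2a_{\mathbf n},\qquad
i\frac{\partial b_{\mathbf n}}{\partial\tau}
=-\sum_{\mathbf n'\sim\mathbf n}a_{\mathbf n'}
+\delta\, b_{\mathbf n}+\beta_b|b_{\mathbf n}|^2b_{\mathbf n},
\label{model}
\end{equation}
where the sums run over nearest neighbors. The on-site interactions
$\beta_{a,b}$ and the Raman detuning $\delta$ are measured in units of the
hopping energy, and $\tau$ is the corresponding time. As in \cite{SM},
interaction between different sites is neglected. The real numbers $\beta_a$,
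$\beta_b$, $\delta$ are arbitrary.

\section{Solution with stationary populations}

Let $\sigma_{\mathbf n}=(-1)^{\lfloor(n_1+\dots+n_d)/2\rfloor}$. Opposite
neighbors of any site carry opposite signs. Hence the hopping terms cancel for
\begin{equation}
a_{\mathbf n}=\sigma_{\mathbf n}u_0e^{-i\lambda_a\tau},\quad
b_{\mathbf n}=\sigma_{\mathbf n}w_0e^{i\varphi-i(\lambda_b+\delta)\tau},\qquad
\lambda_a=\beta_au_0^2,\quad\lambda_b=\beta_bw_0^2,
\label{state}
\end{equation}
and (\ref{state}) solves (\ref{model}) for all real $u_0,w_0,\varphi$. For
$d=1$, $\delta=0$ it is the state of \cite{SM}. Two-dimensional sign patterns
with vanishing neighbor sums were used for other oscillators in \cite{Phase}.
The relative phase of the sublattices is
\[
\theta=\varphi+\Omega\tau,\qquad \Omega=\lambda_a-\lambda_b-\delta .
\]

\section{Stability analysis for arbitrary populations}

Replace $\sigma_{\mathbf n}u_0$ and $\sigma_{\mathbf n}w_0$ in (\ref{state})
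by $\sigma_{\mathbf n}u_0+p_{\mathbf n}$ and
$\sigma_{\mathbf n}w_0+q_{\mathbf n}$. Let $p,\bar p,q,\bar q$ be the
amplitudes of $e^{i\mathbf k\cdot\mathbf n}$ in
$p_{\mathbf n},p_{\mathbf n}^*,q_{\mathbf n},q_{\mathbf n}^*$. To first order,
\begin{equation}
\begin{aligned}
i\dot p&=\lambda_a(p+\bar p)-ce^{i\theta}q,&
-i\dot{\bar p}&=\lambda_a(p+\bar p)-ce^{-i\theta}\bar q,\\
i\dot q&=\lambda_b(q+\bar q)-ce^{-i\theta}p,&
-i\dot{\bar q}&=\lambda_b(q+\bar q)-ce^{i\theta}\bar p,
\end{aligned}
\label{lin}
\end{equation}
where $c=2\sum_j\cos k_j$ covers the interval $[-2d,2d]$. The increment
$G(\mathbf k)$ is the largest exponential growth rate of solutions of
(\ref{lin}). We call the state stable if $G(\mathbf k)=0$ for all $\mathbf k$.

If $\Omega=0$, the sums $P_a=p+\bar p$ and $P_b=q+\bar q$ satisfy
$\ddot P_{a,b}=-c^2P_{a,b}+2c\lambda_{b,a}\cos\varphi\,P_{b,a}$. The
eigenfrequencies $\sigma$ are then given by
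\begin{equation}
(\sigma^2-c^2)^2=4\lambda_a\lambda_bc^2\cos^2\varphi .
\label{auto}
\end{equation}
For $\lambda_a=\lambda_b$, $\varphi=0$ this is the result of \cite{SM}. The
dependence on $\varphi$ was found for four wells in \cite{NCJ}.

Now let $\Omega\ne0$. We take $\theta$ as the time and divide
$\lambda_a,\lambda_b,c$ by $\Omega$, so that $\Omega=1$ until stated
otherwise. Put $z=c^2$. The system (\ref{lin}) is invariant under
$\theta\to\theta+\pi$, $(q,\bar q)\to-(q,\bar q)$. Let $M$ be the propagator
over $0\le\theta\le\pi$ followed by this change of sign. Then $M^2$ is the
monodromy matrix. A solution
\[
(p,\bar p)=\sum_{m\ \rm even}(p_m,\bar p_m)e^{-i(\nu+m)\theta},\qquad
(q,\bar q)=\sum_{m\ \rm odd}(q_m,\bar q_m)e^{-i(\nu+m)\theta}
\]
gives the eigenvalue $e^{-i\pi\nu}$ of $M$. Its coefficients must satisfy
\begin{equation}
\begin{aligned}
(\lambda_a+\nu+m)\bar p_m+\lambda_ap_m&=c\bar q_{m-1},&
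(\lambda_a-\nu-m)p_m+\lambda_a\bar p_m&=cq_{m+1},\\
(\lambda_b-\nu-m)q_m+\lambda_b\bar q_m&=cp_{m-1},&
(\lambda_b+\nu+m)\bar q_m+\lambda_bq_m&=c\bar p_{m+1}.
\end{aligned}
\label{chain}
\end{equation}
These equations couple only adjacent terms of the sequence
$\dots,q_{-1},\bar q_{-1},\bar p_0,p_0,q_1,\bar q_1,\dots$. Cut it between
$\bar q_{-1}$ and $\bar p_0$, and read each half outwards as
$X_0,Y_0,X_1,Y_1,\dots$, with $Y_{-1}$ the term across the cut. Both halves
take the form
\begin{equation}
(\lambda-\epsilon x_j)X_j+\lambda Y_j=cY_{j-1},\qquad
(\lambda+\epsilon x_j)Y_j+\lambda X_j=cX_{j+1},\qquad x_j=x_0+j .
\label{half}
\end{equation}
The pairs alternate between type $a$, with
$(\lambda,\epsilon)=(\lambda_a,-1)$, and type $b$, with
$(\lambda,\epsilon)=(\lambda_b,1)$. The right half begins with type $a$ and
$x_0=\nu$, the left half with type $b$ and $x_0=1-\nu$.

Define $f_{a,b}(x)$ and $h_{a,b}(x)$ by the recurrence
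\begin{equation}
f(x)=z\,\frac{(\lambda+\epsilon x)h_++f_+}{x^2},\qquad
h(x)=h_+-\frac{(\lambda-\epsilon x)f_+}{x^2},
\label{rec}
\end{equation}
where the subscript $+$ denotes the function of the other type at $x+1$. The
recurrence starts from $f=0$, $h=1$ at $x+J$, and $J\to\infty$.

To see that the limit exists, use the variables
$(xf-z(\epsilon+\lambda/x)h,\;h)$. The step at $x+j$ is then a matrix
$\Pi+T_j$, with $\Pi=\mathrm{diag}(0,1)$ and $T_j=O(|x+j|^{-2})$. The partial
products differ from $\Pi$ by at most $\exp(\sum\|T_j\|)-1$. Since
$\Pi^2=\Pi$, their successive differences are $O(J^{-2})$ and their first
column tends to zero. The convergence is therefore locally uniform. The
functions $f/z$ and $h$ are entire in $z,\lambda_a,\lambda_b$ and holomorphic
for $x\ne0,-1,\dots$. Moreover $h\to1$ and $f\to0$ as $|x|\to\infty$ in
$\mathrm{Re}\,x\ge0$.

Substitution shows that (\ref{half}) is solved by
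\begin{equation}
Y_{j-1}=g_jh(x_j),\qquad X_j=-g_jf(x_j)/c,\qquad g_{j+1}=c\lambda g_j/x_j^2 .
\label{sol}
\end{equation}
This solution decreases factorially, and it is nontrivial if
$g_0c\lambda_a\lambda_b\neq0$. The two halves can be matched at the cut when
\begin{equation}
\Delta(\nu)\equiv h_a(\nu)h_b(1-\nu)-z^{-1}f_a(\nu)f_b(1-\nu)=0 .
\label{Delta}
\end{equation}

The dependence of $\Delta$ on $\nu$ can be found exactly. One step of
(\ref{rec}) gives
\[
\Delta=H^+H^--\frac{(\lambda-\epsilon x)F^+H^-
+(\lambda+\epsilon x)F^-H^++F^+F^-}{x^2}.
\]
Here either $x=\nu$ and $(\lambda,\epsilon)$ is of type $a$, or $x=1-\nu$ and
it is of type $b$. In both cases $F^\pm=f(1\pm x)$ and $H^\pm=h(1\pm x)$ are of
the other type. The expression is even in $x$. Thus $\Delta$ is even about
$\nu=0$ and $\nu=1$, has period $2$, and has at most double poles at the
integers. It tends to $1$ as $|\mathrm{Im}\,\nu|\to\infty$. By Liouville's
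theorem,
\begin{equation}
\Delta(\nu)=1-\frac{A}{\sin^2(\pi\nu/2)}-\frac{B}{\cos^2(\pi\nu/2)},
\label{Hill}
\end{equation}
\begin{equation}
A=\frac{\pi^2}{4}f_b(1)\left[2\lambda_ah_b(1)+f_b(1)\right],\qquad
B=\frac{\pi^2}{4}f_a(1)\left[2\lambda_bh_a(1)+f_a(1)\right].
\label{AB}
\end{equation}
For small $z$, (\ref{rec}) gives
\begin{equation}
A=\frac{\pi^2}{2}\lambda_a(\lambda_b+1)z+O(z^2),\qquad
B=\frac{\pi^2}{2}\lambda_b(\lambda_a-1)z+O(z^2).
\label{small}
\end{equation}

With $\rho=\cos\pi\nu$ we have $(\rho^2-1)\Delta=\chi(\rho)$, where
\[
\chi(\rho)=\rho^2-1+2A(1+\rho)+2B(1-\rho).
\]
For $\lambda_a>1$, $\lambda_b>0$ and small $z$, the function $\Delta$ has two
zeros in $(0,1)$ and two in $(-1,0)$. They supply all four eigenvalues of $M$,
so that $\det(M-\mu)=4\mu^2\chi\bigl((\mu+\mu^{-1})/2\bigr)$. Both sides are
analytic in $\lambda_a,\lambda_b,c$, and the identity therefore holds for all
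their values. The eigenvalues form reciprocal pairs, so the sign of $\Omega$
does not affect the growth rate. In the original time $\tau$ the increment is
\begin{equation}
G(\mathbf k)=\frac{|\Omega|}{\pi}\max_\pm\left|\mathrm{Im}\,\arccos
\left(B-A\pm\sqrt{1-2(A+B)+(A-B)^2}\right)\right| .
\label{G}
\end{equation}

It vanishes when both roots of $\chi$ lie in $[-1,1]$. This means that
$\chi(1)=4A\ge0$, $\chi(-1)=4B\ge0$, $|A-B|\le1$, and the radicand in (\ref{G})
is nonnegative. The radicand equals
$[1-(\sqrt A+\sqrt B)^2][1-(\sqrt A-\sqrt B)^2]$. Hence $G(\mathbf k)=0$ if and
only if
\begin{equation}
A\ge0,\qquad B\ge0,\qquad S\equiv\sqrt A+\sqrt B\le1 .
\label{crit}
\end{equation}
For a finite ring, (\ref{crit}) is to be applied to the allowed wave numbers.

\section{Threshold analysis}

We now find when (\ref{crit}) holds in the whole zone. We assume
$\lambda_a\lambda_b\ne0$, since otherwise a rotation of one sublattice makes
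the coefficients of (\ref{lin}) constant.

By (\ref{small}), stability at small $z$ requires
$\lambda_a(\lambda_b+1)\ge0$ and $\lambda_b(\lambda_a-1)\ge0$. Exchange of the
sublattice labels reverses $\Omega$, and so acts as
$(\lambda_a,\lambda_b)\to(-\lambda_b,-\lambda_a)$. For $\lambda_a=1$ one has
$f_a(1)=zf_b(2)$ and $B=\frac{\pi^2}{8}\lambda_b(\lambda_b+2)z^2+O(z^3)$, which
excludes $-1\le\lambda_b<0$. Up to exchange of labels, two regions remain:
\[
\text{I:}\quad\lambda_a\ge1,\ \lambda_b>0;\qquad\qquad
\text{II:}\quad0<\lambda_a<1,\ -1<\lambda_b<0 .
\]

\medskip\noindent\textit{Region I: continued fractions.} Put
\[
\alpha=\frac1{\lambda_a-1/2},\quad\eta=\frac1{\lambda_b+1/2},\quad
r=1-\frac\eta2,\quad\zeta=\frac z{\alpha\eta},\quad Q=4\sqrt\zeta .
\]
Written for $f_a/\eta$ and $f_b/\alpha$, the formulas (\ref{rec}) and
(\ref{AB}) are polynomial in $\alpha,\eta,\zeta$. Thus $A$ and $B$ extend
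continuously to the closed square $0\le\alpha,\eta\le2$. We work on this
square, with $0<\zeta\le\zeta_1=0.075625$, that is $Q\le1.1$.

The ratios $\kappa=f_a/(\eta h_a)$ and $\omega=f_b/(\alpha h_b)$ obey
\begin{align}
\kappa(x)&=\zeta\frac{N_a}{D_a},&N_a&=1-\alpha(x-\tfrac12)+\alpha^2\omega_+,&
D_a&=x^2-[1+\alpha(x+\tfrac12)]\omega_+,\label{ka}\\
\omega(x)&=\zeta\frac{N_b}{D_b},&N_b&=r+\eta(x+\eta\kappa_+),&
D_b&=x(x+\eta\kappa_+)-r\kappa_+,\label{om}
\end{align}
where $\omega_+=\omega(x+1)$ and $\kappa_+=\kappa(x+1)$. Direct calculation
gives
\begin{equation}
\frac{\partial\kappa}{\partial\omega_+}=\frac{\zeta(1+\alpha/2)^2}{D_a^2},\quad
\frac{\partial\omega}{\partial\kappa_+}=\frac{\zeta r^2}{D_b^2},\quad
\omega(x)=\frac{\zeta\eta}{x}
+\frac{\zeta r}{x^2-rx\kappa_+/(x+\eta\kappa_+)} .
\label{ids}
\end{equation}
For $x\ge1$ we claim that
\begin{equation}
0\le\omega(x)\le\frac{2\zeta}{x},\qquad
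-\frac{\alpha\zeta(x-1)}{x^2}\le\kappa(x)\le\frac{\zeta}{x^2-4\zeta},\qquad
D_{a,b}\ge x^2-4\zeta .
\label{bounds}
\end{equation}
The starting value zero lies in both intervals, and we proceed by induction.
The bound on $\omega_+$ gives $D_a\ge x^2-4\zeta$ and $N_a\le1$. The lower
bound on $\kappa$ follows by putting $\omega_+=0$. The bound on $\kappa_+$
gives
\begin{equation}
x+\eta\kappa_+\ge x\left[1-4\zeta/(x+1)^2\right]>0\qquad(x>0),
\label{pos}
\end{equation}
and $\kappa_+<0.03$, $\kappa_+<4\zeta$ for $x\ge1$. Since
$D_b\ge x^2-\kappa_+$ for $\kappa_+\ge0$ and $D_b\ge x(x+\eta\kappa_+)$
otherwise, the bound on $D_b$ follows. Finally, (\ref{ids}) gives
$0<\omega\le\zeta\eta/x+\zeta r/(0.97x^2)\le2\zeta/x$.

The function $h(x)$ is the product of the factors $D(x+j)/(x+j)^2$, so it is
positive for $x\ge1$. Also $\omega(1)>0$ and $\kappa(1)>0$. Therefore
\[
A=\tfrac{\pi^2}{4}h_b^2(1)\,\omega(1)[2+\alpha+\alpha^2\omega(1)]>0,\qquad
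B=\tfrac{\pi^2}{4}h_a^2(1)\,\kappa(1)[2-\eta+\eta^2\kappa(1)]>0,
\]
and by (\ref{Hill}) the maximum of $\Delta$ on $(0,1)$ is $1-S^2$.

For $0<\nu<1$ put $x=1-\nu$. Let $N_1,D_1$ be the quantities (\ref{ka}) at
$\nu$, and $N_2,D_2$ the quantities (\ref{om}) at $x$. Then $N_1,N_2>0$, and
$\Delta(\nu)$ is a positive multiple of $D_1D_2-\zeta N_1N_2$. By
(\ref{bounds}) and (\ref{pos}), $D_1\le0$ requires $\nu^2\le4\zeta$, so
$\nu\le0.55$. Likewise $D_2\le0$ requires $x^2\le\zeta/(1-4\zeta)$, so $x<1/3$.
These conditions are incompatible. Hence
\begin{equation}
\Delta(\nu)\ge0\quad\Longleftrightarrow\quad
D_1>0,\quad D_2>0,\quad\zeta^{-1}\kappa(\nu)\,\omega(1-\nu)\le1,
\label{equiv}
\end{equation}
with equality on the left exactly when there is equality on the right.

\medskip\noindent\textit{Region I: monotonicity.} The ratio $\kappa/\zeta$
depends on $\zeta$ only through $\omega_+$, and it increases with $\omega_+$.
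The function $\omega$ is nondecreasing in $\kappa_+/\zeta$. At fixed
$\kappa_+/\zeta$,
\[
\frac{\partial\omega}{\partial\zeta}
=\frac{N_b}{D_b}+\frac{r^2\kappa_+}{D_b^2}
=\frac{(x+\eta\kappa_+)\left[r(x-\eta\kappa_+)
+\eta x(x+\eta\kappa_+)\right]}{D_b^2}.
\]
If $D_b>0$, this is positive: use the first form for $\kappa_+\ge0$, and the
second form with (\ref{pos}) for $\kappa_+<0$. By induction, $\kappa/\zeta$ and
$\omega$ are nondecreasing in $\zeta$ at all arguments $x\ge1$. The product in
(\ref{equiv}) is then strictly increasing as long as $D_1,D_2>0$.

Suppose that $\Delta(\nu)\ge0$ at some $\zeta'$, and let $\zeta$ decrease. The
reciprocal $D_1D_2/(\zeta N_1N_2)$ of that product increases, so neither $D_1$
nor $D_2$ can reach zero. Thus
\begin{equation}
S(\zeta')\le1\quad\Longrightarrow\quad S(\zeta)<1\ \text{ for all }
0<\zeta<\zeta' .
\label{mono}
\end{equation}

\medskip\noindent\textit{Region I: $S<1$ at $Q=0.8$.} Take $\zeta=0.04$ and
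$\nu=5/8$. By (\ref{bounds}), $\kappa(21/8)<0.006$, $\omega(19/8)<0.034$ and
$\kappa(11/8)<0.0232$. For $\alpha\ge1$ one has $N_a(11/8)<0.16$, and so
$\kappa(11/8)<0.004$. In particular $D_2>0$, and (\ref{ids}) gives
\[
\omega(13/8)\le0.0152+0.0171\eta,\qquad
\frac{\omega(3/8)}{\zeta}\le
\begin{cases}8.52-1.59\eta,&\alpha\le1,\\ 7.32-0.99\eta,&\alpha\ge1.\end{cases}
\]
We insert these bounds into
\[
N_1\omega(3/8)-D_1=\left[1-\tfrac\alpha8+\alpha^2\omega(13/8)\right]\omega(3/8)
-\tfrac{25}{64}+\left(1+\tfrac{9\alpha}8\right)\omega(13/8).
\]
For $\alpha\le1$ the result is at most $(0.341-0.063\eta)-(0.358-0.037\eta)<0$.
On $1\le\alpha\le2$ it is convex in $\alpha$. It is negative at $\alpha=1$ by
the same estimate, and at $\alpha=2$ it is at most
$(0.238-0.012\eta)-(0.341-0.056\eta)<0$. Hence $\Delta(5/8)>0$ and $S<1$.

\medskip\noindent\textit{Region I: $S>1$ at $Q=1.1$.} Take $\zeta=\zeta_1$ and
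suppose that $\Delta(\nu)\ge0$ for some $\nu\in(0,1)$. Put $x=1-\nu$ and
$t=\nu-1/2$. Then $\kappa(\nu)\le D_2/N_2$. The identity
$(1-\eta t)D_2=x^2N_2-r^2\kappa(1+x)$, the inequality $N_2\ge r$ and
(\ref{bounds}) give
\begin{equation}
\frac{(1-\eta t)\kappa(\nu)}{x^2}-\frac{\zeta r\alpha}{x(1+x)^2}\le1 .
\label{contra}
\end{equation}
Since $0<D_1\le\nu^2$ and $(1+\alpha/2)^2\ge2\alpha$, (\ref{ids}) also gives
\[
\kappa(\nu)\ge\zeta\left[\frac{1-\alpha t}{\nu^2}
+\frac{2\alpha\,\omega(1+\nu)}{\nu^4}\right].
\]
If $\nu\le1/2$, the left side of (\ref{contra}) is at least
$\zeta(1-\nu^2/2)/(\nu x)^2\ge14\zeta>1$, a contradiction.

Let $\nu>1/2$ and $y=1+\nu$. From $\kappa(y+1)\ge-\zeta/2$ and (\ref{ids}) we
obtain $\omega(y)\ge\zeta(\eta/y+0.98\,r/y^2)$. The left side of
(\ref{contra}) is thus at least
\[
L(\alpha,\eta)=\frac{\zeta(1-\eta t)}{x^2}\left[\frac{1-\alpha t}{\nu^2}
+\frac{2\alpha\zeta}{\nu^4}\left(\frac\eta y+\frac{0.98\,r}{y^2}\right)\right]
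-\frac{\zeta r\alpha}{x(1+x)^2}.
\]
This function is affine in $\alpha$ and concave in $\eta$, so its minimum is
attained at a corner of the square. With $s=\nu^2$,
\begin{align*}
L(0,0)&=\frac{\zeta}{\nu^2x^2}\ge16\zeta>1,&
L(0,2)&=\frac{2\zeta}{\nu^2x}\ge\frac{27}{2}\zeta>1,\\
L(2,2)&=\frac{4\zeta}{s}+\frac{16\zeta^2}{s^2(1-s)},&
L(2,0)&=\frac{8\zeta}{(1-x^2)^2}+\frac{3.92\,\zeta^2}{s^2(1-s)^2}.
\end{align*}
Here $L(2,2)>1$, because $s(1-s)(s-4\zeta)\le s(1-s)(s-0.3)<0.085<16\zeta^2$.
For $x\ge0.2$ we have $L(2,0)>0.656+0.358$. For $x\le0.2$ we have
$s(1-s)\le0.2304$ and $L(2,0)>0.605+0.422$. So $L>1$, contrary to
(\ref{contra}), and $S>1$.

Together with (\ref{mono}), the two estimates show that the equation $S=1$ has
exactly one root $Q_*(\alpha,\eta)$ in $(0,1.1]$, and that
\begin{equation}
0.8<Q_*<1.1 .
\label{window}
\end{equation}
All modes with $Q\le Q_*$ are stable, and all modes with $Q_*<Q\le1.1$ are
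unstable. Being the unique root, $Q_*$ is continuous on the closed square.

Two limits can be identified. For $\eta=2$, which includes the standing wave
with one empty sublattice \cite{Morgante}, $\omega(x)=2\zeta/x$. The equation
$\Delta=0$ becomes
\[
\nu^4-(1+4\alpha\zeta)\nu^2+2\zeta(2+\alpha)+4\alpha^2\zeta^2=0 .
\]
Its discriminant is $1-16\zeta$, and the double root $\nu^2=(4+\alpha)/8$ lies
in $(0,1)$. Hence $Q_*(\alpha,2)=1$.

For $\alpha=\eta=0$ we have $\kappa(x)=\omega(x)=\zeta/(x^2-\kappa(x+1))$ and
$A=B$. The threshold is $\Delta(1/2)=0$, or $\kappa(1/2)=\sqrt\zeta$. This is
the continued-fraction condition for the Mathieu equation
$y''+\frac12Q\cos\theta\;y=0$ to have a solution
$\sum_{j\ge0}y_j\cos(j+\frac12)\theta$. Hence $Q_*(0,0)=0.908\ldots$, the first
stability boundary known from the theory of the Paul trap \cite{Paul}.

\medskip\noindent\textit{Region II.} Put $l_a=\lambda_a$, $l_b=-\lambda_b$,
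$R_a=-f_a/h_a$ and $R_b=f_b/h_b$. For both types,
\begin{equation}
R(x)=z\,\frac{x-l-R_+}{D},\qquad D=x^2-(x+l)R_+,\qquad
\frac{\partial R}{\partial R_+}=-\frac{zl^2}{D^2}.
\label{R}
\end{equation}
For $x\ge2$ and $z\le2$, induction gives $0\le R\le z/x$ and
$2\le x^2-z\le D\le x^2$, so that $h(2)>0$. If $0\le z\,\partial_zR_+\le R_+$,
then
\[
R\ge z\,\partial_zR\ge z\,\frac{(x-l-R_+)D-l^2R_+}{D^2}
\ge\frac{2z(1-l^2)}{3x^4}.
\]
By induction $R_a(2)$ and $R_b(2)$ increase strictly with $z$. Let $z_*$ be the
smallest $z>0$ at which
\begin{equation}
R_a(2)=1-l_b\qquad\text{or}\qquad R_b(2)=1-l_a .
\label{zstar}
\end{equation}
It exists and is less than $2$. Indeed, if for instance $l_b\ge l_a$, then at
$z=2$ the bound $R_+\le2/3$ gives
$R_a(2)\ge(4-3l_a)/(4-l_a)>1-l_a\ge1-l_b$. By (\ref{rec}),
\[
f_b(1)=zh_a(2)[1-l_b-R_a(2)],\qquad h_b(1)=h_a(2)[1-(1+l_b)R_a(2)],
\]
and $-f_a(1)$, $h_a(1)$ are obtained by exchanging the indices. Thus
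$h_{a,b}(1)>0$ for $z\le z_*$. By (\ref{AB}), $A$ and $B$ are positive on
$(0,z_*)$, and at least one of them changes sign at $z_*$. Modes just above
$z_*$ are therefore unstable.

Stability below $z_*$ follows from Krein's signature argument \cite{YS}. The
Hermitian form $K=|p|^2-|\bar p|^2+|q|^2-|\bar q|^2$ is conserved by
(\ref{lin}) and by $M$. For small $z$, $\Delta$ has zeros $\nu_1$ and
$1-\nu_2$, with $\nu_{1,2}>0$ of exact order $|c|$. Normalize the corresponding
solutions by $p_0=1$ and $q_{-1}=1$. By (\ref{chain}) and (\ref{sol}),
\[
\bar p_0=-1+\nu_1/l_a+O(z),\qquad \bar q_{-1}=-1+\nu_2/l_b+O(z),
\]
respectively, and all other harmonics are $O(c)$. By Parseval's identity, $K$
equals $2\nu_1/l_a+O(z)$ and $2\nu_2/l_b+O(z)$. Root subspaces of $M$ with
eigenvalues $\mu,\mu'$ are $K$-orthogonal unless $\mu^*\mu'=1$. Hence for small
$z$ the spectral subspace $E$ of $M$ belonging to $\mathrm{Im}\,\mu<0$ is
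two-dimensional, and $K$ is positive definite on it.

This property is open in $z$. It forces all eigenvalues onto the unit circle,
since $M$ is unitary on $E$ and the other two eigenvalues are the reciprocals.
It is also closed in $(0,z_*)$. Indeed, $\chi(\pm1)\ne0$ there, so $E$ remains
continuous at a limit point, and $K$ cannot degenerate on $E$ because $E$ is
$K$-orthogonal to the complementary spectral subspace. Thus $G=0$ for $z<z_*$,
and by continuity for $z=z_*$.

\medskip\noindent\textit{The stability condition.} We return to the original
units and recall that $|c|$ takes all values from $0$ to $2d$. For
$\lambda_a\lambda_b\ne0$ we have proved the following about the state
(\ref{state}).

\begin{itemize}
\item[(i)] If $\Omega=0$, it is stable if and only if $\cos\varphi=0$, by
(\ref{auto}).

\item[(ii)] If $\Omega\ne0$, $\lambda_a\lambda_b>0$, and $\delta$ lies in the
closed interval between $-\lambda_b$ and $\lambda_a$, it is stable if and only
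if
\begin{equation}
\frac{4d\sqrt{(\lambda_a+\lambda_b)^2-\delta^2}}
{(\lambda_a-\lambda_b-\delta)^2}\le Q_*(\alpha,\eta),\qquad 0.8<Q_*<1.1 .
\label{main}
\end{equation}
Here $\alpha=2\Omega/(\lambda_a+\lambda_b+\delta)$ and
$\eta=2\Omega/(\lambda_a+\lambda_b-\delta)$, with the labels chosen so that
$\lambda_a\Omega>0$. Exchange of labels reverses $\delta$ and $\Omega$.

\item[(iii)] If $\lambda_a\lambda_b<0$, $\lambda_a(\lambda_a-\delta)>0$ and
$\lambda_b(\lambda_b+\delta)>0$, it is stable if and only if
$4d^2\le z_*\Omega^2$. Here $z_*<2$ is given by (\ref{zstar}) with
$l_{a,b}=|\lambda_{a,b}/\Omega|$.

\item[(iv)] In all other cases it is unstable, and growing modes exist
arbitrarily close to $c=0$.
\end{itemize}

At exact resonance, $\delta=0$, and for $\lambda_a\lambda_b>0$, introduce the
mean nonlinearity $\gamma=|\lambda_a+\lambda_b|/2$ and the relative imbalance
$Z=|\lambda_a-\lambda_b|/|\lambda_a+\lambda_b|$. For $0<Z<1$ the condition
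(\ref{main}) becomes
\begin{equation}
\gamma Z^2\ge\frac{2d}{Q_*(2Z,2Z)} .
\label{res}
\end{equation}
The right side lies between $1.81\,d$ and $2.5\,d$. It tends to
$(2.20\ldots)\,d$ as $Z\to0$ and to $2d$ as $Z\to1$. For $\beta_a=\beta_b$,
$d=1$, this is the stability boundary on the infinite chain of the staggered
dimer of \cite{HRS}.

\section{Conclusion}

We have determined the increment and the stability domain of the antiphase
condensate for unequal sublattice frequencies. The instability at high density
found in \cite{SM} depends on the equality $\beta_au_0^2=\beta_bw_0^2$. At
exact resonance and any other fixed positive ratio of these quantities,
(\ref{res}) shows that the state is unstable at low density and stable at all
densities above a single threshold. The relative imbalance needed for stability
decreases as $\gamma^{-1/2}$. The running phase between the sublattices plays
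the part of the external drive in Kapitza stabilization of a condensate
\cite{Martin}. A detuning outside the interval between $-\lambda_b$ and
$\lambda_a$ destroys this stabilization however weak the hopping is.

The criteria (\ref{crit}) and (i)--(iv) are exact within linear theory. The
constants $0.8$ and $1.1$ are uniform bounds on the exact threshold and are not
optimal. Nonlinear stability and the effect of interaction between neighboring
sites have not been considered.

\end{document}
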